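\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[Realizable gluing conditions for thin junctions]
{Realizable gluing conditions for nonlinear convection-dominated transport problems\\ in thin graph-like junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear convection-diffusion problems with P\'eclet number of order $\ve^{-1}$ in three-dimensional junctions of $M$ thin cylinders. As $\ve\to0$, the junction shrinks to a star graph, and the equation turns into scalar conservation laws that must be coupled at the vertex. We determine which $L^1$-contractive gluing conditions can be obtained in this way.

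Such a condition is a limit of thin junctions if and only if it satisfies a family of entropy inequalities that involve several states at once and are indexed by submodular functions. These inequalities are necessary for nodes of any shape with arbitrary time-dependent convection and diffusion. They are sufficient already for a prescribed node shape and the Laplace operator. For $M\le3$ they follow from $L^1$-contraction and the solvability of the Riemann problem. For every $M\ge4$ they do not. In particular, we give an explicit well-posed gluing condition for linear transport that no thin junction can approximate.
\end{abstract}

\keywords{Convection-diffusion problem, thin graph-like junction, hyperbolic limit model, gluing condition, vanishing viscosity, submodular function
\\
\hspace*{9pt}{\it MOS subject classification:} 35R02, 35L65, 35B25, 35K59, 05B35}

\maketitle
\tableofcontents

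\section{Introduction}\label{Sect1}

Transport through pipes, fractures, vessels and roads is commonly described by conservation laws on the edges of a graph. At a vertex, conservation of mass does not determine the dynamics, and a gluing condition has to be added \cite{GP}. One can postulate this condition, or one can derive it from a finer model that resolves the vertex. Mel'nyk and Rohde \cite{MR1,MR2,MR3} took the second route. They constructed asymptotic approximations for convection-diffusion problems with diffusion coefficient $\ve$ in cylinders of diameter $\mathcal O(\ve)$ joined by a small node. For a vertex with several inlets and several outlets they propose one particular distribution of the inflow, and the conclusions of \cite{MR2} single out the choice of the gluing condition as a major problem. That problem is our starting point.

On the graph itself, admissible choices are described by the theory of germs of Andreianov, Karlsen and Risebro \cite{AKR}, extended to networks in \cite{ACD,MFR,Mon}. There a gluing condition should conserve mass, make the evolution an $L^1$-contraction, and allow the Riemann problem to be solved. For two edges these conditions are classified in \cite{FIM}. Much less is known about which of them come from a transport process. Vanishing viscosity on a graph selects one particular germ if the solution is required to be continuous at the vertex \cite{CG,ACD}; other viscous transmission conditions were studied in \cite{CD}. For linear transport, Guarguaglini and Natalini \cite{GN} asked whether a given mixing matrix can be obtained from their viscous model on the graph, and they answered this for certain classes. A family of germs for three roads was derived from traffic lights in \cite{CFM}, where four or more roads are mentioned as an open case.

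\smallskip

The main goal of this paper is to decide, for an arbitrary $L^1$-contractive gluing condition, whether thin junctions can produce it. We allow any number $M$ of cylinders and nonconvex fluxes $f_1,\dots,f_M$ in them. Three results are obtained.
\begin{itemize}
\item Let $H$ be a convex function of $k$ variables that is linear wherever the order of its arguments is fixed. We show that $H$ is an entropy for every $k$-tuple of solutions of a viscous problem. The choice $H=|u^1-u^2|$ gives the $L^1$-contraction. A gluing condition is a limit of thin junctions \emph{if and only if} it dissipates all these entropies (Theorem~\ref{Th_main}).
\item If $M\le3$, every contractive gluing condition with a solvable Riemann problem is such a limit. The same holds for monotone fluxes with at most two inlets (Theorem~\ref{Th_pos}).
\item For every $M\ge4$ this fails for suitable fluxes. It also fails for all monotone fluxes with at least four inlets and two outlets, and for all traffic junctions with at least six roads (Theorem~\ref{Th_neg}).
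\end{itemize}
Here is a simple example. Let a substance be carried by four inlets with discharge $1$ and two outlets with discharge $2$, and couple the concentrations by
\begin{equation}\label{example}
\begin{aligned}
2u_5&=\max\{u_1+u_2,\ u_1+u_3,\ u_2+u_4\},\\
2u_6&=\min\{u_3+u_4,\ u_2+u_4,\ u_1+u_3\}.
\end{aligned}
\end{equation}
This rule conserves mass, preserves order and constants, and defines an $L^1$-contraction semigroup by the method of characteristics. Nevertheless, no choice of geometry, convection and diffusion in the node approximates it.

We are not aware of earlier work on these entropies for conservation laws, but several ingredients have predecessors. The functions $H$ are the extensions of submodular set functions introduced by Lov\'asz \cite{Lov}. Comparison with stationary solutions is the method of adapted entropies \cite{AP,AKR}. Our use of the Farkas lemma parallels the theory of expressibility for discrete cost functions \cite{CCJ}, where not all submodular functions of four variables can be built from functions of two \cite{ZCJ}. The counterexamples use the matroid of the complete graph $K_4$, which is a classical obstruction to exchange properties \cite{Bru} and was used in a similar role in \cite{OPL}. For the closure of linear diffusion problems with variable conductivity see \cite{CS}.

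After the problem statement in Section~\ref{Sec:Statement}, we prove the characterization in Section~\ref{Sec:char}. Its dependence on the number of cylinders is studied in Section~\ref{Sec:number}. The conclusions discuss the scope of the results, and the appendix contains the facts on complete gluing conditions that we need.

\section{Problem statement}\label{Sec:Statement}

\subsection{Domain description}
A \emph{thin junction} is a Lipschitz domain $\Omega_\ve\subset\R^3$, $0<\ve\le1$, that consists of a bounded node $\Omega^{(0)}_\ve$ and $M\ge2$ disjoint semi-infinite right cylinders $\Omega_\ve^{(j)}$ attached to the node along their bases. The cross-section of $\Omega_\ve^{(j)}$ is $\ve\Upsilon_j$, where $\Upsilon_j$ is a fixed disk of area $s_j$. The unit vector $\mathbf e^{(j)}$ points along the axis away from the node. We write $y$ for the distance from the base and put $y=0$ in the node. The shape of the node may depend on $\ve$ in any way, subject to one assumption.
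\begin{description}
\item[{\bf A1}] The volume of $\Omega_\ve^{(0)}$ is $o(\ve^2)$ as $\ve\to0$.
\end{description}

A \emph{model junction} has the form $\Omega_\ve=\ve\,\Xi$, where $\Xi$ is a fixed junction with node $\Xi^{(0)}$ and cylinders $\Xi^{(j)}=\{z>0\}\times\Upsilon_j$. As in \cite{MR2}, we assume that these cylinders continue a little into the node: for some $\ell>0$ the cylinders $\{z>-2\ell\}\times\Upsilon_j$ are disjoint subsets of $\Xi$ whose lateral surfaces lie in $\partial\Xi$. We put $Z_j:=\{z\ge-\ell\}\times\overline{\Upsilon}_j$.

\subsection{Description of the fluxes in the cylinders and the node}
The concentration takes values in $[0,1]$, and $f_j(u)$ is the total convective flux through the $j$th cylinder in the direction $\mathbf e^{(j)}$.
\begin{description}
\item[{\bf A2}] The functions $f_j\in C^\infty([0,1])$ are not constant on any interval, and $\sum_jf_j(0)=\sum_jf_j(1)=0$.
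\item[{\bf A3}] In $\Omega_\ve^{(j)}$, $j\ge1$, the convective flux and the diffusion matrix are
$$
F_\ve(x,t,u)=s_j^{-1}f_j(u)\,\mathbf e^{(j)},\qquad A_\ve(x,t)=\ve I.
$$
In the node they are bounded and measurable, $F_\ve$ is uniformly Lipschitz in $u$, and $A_\ve$ is uniformly positive definite. The constants may depend on~$\ve$. The fields $F_\ve(\cdot,t,0)$ and $F_\ve(\cdot,t,1)$ are divergence-free in $\Omega_\ve$ and tangent to $\partial\Omega_\ve$ in the weak sense.
\end{description}
This covers linear transport and two-phase flow, as well as traffic fluxes, which vanish at $0$ and $1$. We call the fluxes \emph{monotone} if no $f_j'$ has a zero. A cylinder is then an inlet if $f_j'<0$ and an outlet if $f_j'>0$.

\subsection{The initial-boundary value problem}
Let $u_0=(u_{0,1},\dots,u_{0,M})$ be measurable functions from $(0,\infty)$ to $[0,1]$. We identify such a tuple with the function on $\Omega_\ve$ that equals $u_{0,j}(y)$ in $\Omega_\ve^{(j)}$ and $0$ in the node. Consider the problem
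\begin{equation}\label{probl}
\left\{\begin{array}{rcll}
\partial_tu_\ve+\dv\big(F_\ve(x,t,u_\ve)-A_\ve\nabla u_\ve\big)&=&0&\text{in }\Omega_\ve\times(0,\infty),\\[2pt]
\big(F_\ve(x,t,u_\ve)-A_\ve\nabla u_\ve\big)\cdot\boldsymbol\nu&=&0&\text{on }\partial\Omega_\ve\times(0,\infty),\\[2pt]
u_\ve|_{t=0}&=&u_0&\text{in }\Omega_\ve.
\end{array}\right.
\end{equation}
It is called a \emph{model problem} if $\Omega_\ve=\ve\,\Xi$, $A_\ve\equiv\ve I$, and $F_\ve=F(x/\ve,u)$ with a field $F\in C^\infty(\overline\Xi\times[0,1];\R^3)$ that satisfies {\bf A3}.

Fix a smooth weight $0<\theta(y)\le1$ that equals $1$ near $y=0$ and $e^{-y}$ for large $y$. Extend $F_\ve$ to $u\in\R$ by its values at $0$ and $1$. The diffusion form satisfies G\aa rding's inequality on $H^1(\Omega_\ve;\theta\,dx)$, and the convection term is Lipschitz from $L^2(\Omega_\ve;\theta\,dx)$ to the dual of that space. Hence Lions' theorem \cite{LM} and the contraction principle give a unique weak solution of \eqref{probl}. The constants $0$ and $1$ are solutions, and \eqref{contr} below shows that $0\le u_\ve\le1$.

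\subsection{The limit problem}
On the edges of the limit graph we have
\begin{equation}\label{limit}
s_j\,\partial_tu_j+\partial_yf_j(u_j)=0\quad(t,y>0),\qquad u_j|_{t=0}=u_{0,j},\qquad j=1,\dots,M.
\end{equation}
Put $q_j(a,b):=\sgn(a-b)(f_j(a)-f_j(b))$. The Godunov flux is $G_j(a,b):=\min_{[a,b]}f_j$ for $a\le b$ and $G_j(a,b):=\max_{[b,a]}f_j$ for $a\ge b$. It is nondecreasing in $a$ and nonincreasing in $b$.

\begin{definition}
A \emph{gluing condition} is a set $\G\subset[0,1]^M$ that contains $(0,\dots,0)$ and $(1,\dots,1)$ and is maximal under inclusion among the sets satisfying
\begin{equation}\label{germ}
\sum_{j=1}^Mf_j(p_j)=0,\qquad\sum_{j=1}^Mq_j(p_j,p_j')\le0\qquad\text{for all }p,p'\in\G.
\end{equation}
It is \emph{complete} if for every $r\in[0,1]^M$ there is $p\in\G$ with $f_j(p_j)=G_j(p_j,r_j)$ for all $j$.
\end{definition}

These are the maximal $L^1$-dissipative germs of \cite{AKR,MFR}. Completeness says that a constant initial state $r$ can be joined to a state in $\G$ by waves that leave the vertex.

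We use the trace theorem of Panov \cite{Pan}: if $f_j$ is not constant on any interval, then every bounded Kruzhkov entropy solution of \eqref{limit} has an essential limit $u_j(\cdot,0+)$ in $L^1_{\rm loc}$ as $y\to0$. A \emph{$\G$-solution} is a tuple of $[0,1]$-valued entropy solutions of \eqref{limit} whose traces form a point of $\G$ for a.e.\ $t$. For two $\G$-solutions, Kruzhkov's inequality \cite{Kru} holds inside each edge, and the sum of the boundary terms has the right sign by \eqref{germ}. Therefore
\begin{equation}\label{contr0}
\sum_js_j\int_0^\infty|u_j-u_j'|(t)\,\theta\,dy\le e^{Ct}\sum_js_j\int_0^\infty|u_{0,j}-u_{0,j}'|\,\theta\,dy,
\end{equation}
and $\G$-solutions are unique.

\begin{definition}
A sequence of problems \eqref{probl} with $\ve=\ve_n\to0$ that satisfies {\bf A1}--{\bf A3} \emph{realizes} $\G$ if for every $u_0$ the $\G$-solution $u$ exists and
\begin{equation}\label{conv}
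\frac1{\ve_n^2}\int_0^T\!\!\int_{\Omega_{\ve_n}}|u_{\ve_n}-u|\,\theta\,dx\,dt\to0\qquad\text{for all }T>0.
\end{equation}
If such a sequence exists, $\G$ is called \emph{realizable}.
\end{definition}

Our tasks are to characterize the realizable gluing conditions and to find out when they exhaust the complete ones.

\section{Characterization of the realizable gluing conditions}\label{Sec:char}

\subsection{Entropy inequalities for several solutions}
A \emph{ranking} is a permutation $\sigma$ of $\{1,\dots,k\}$. It determines the closed cone
$$
K_\sigma:=\{v\in\R^k\colon\ v^i\le v^l\ \text{ whenever }\sigma(i)<\sigma(l)\}.
$$
Let $\mathcal H_k$ be the set of convex functions $H\colon\R^k\to\R$ that are linear on each of these cones: $H(v)=\alpha_\sigma\cdot v$ on $K_\sigma$. We write $1_S$ for the indicator vector of a set $S$, and $1_i:=1_{\{i\}}$.

Two rankings $\sigma,\tau$ are \emph{neighbours} if they differ by the exchange of two consecutive ranks, say $\sigma(i)=\tau(l)=\sigma(l)+1=\tau(i)+1$. Their cones then share a wall in the hyperplane $v^i=v^l$. All cones that contain a given point are connected through walls that contain this point. Hence vectors $\{\alpha_\sigma\}$ define a function in $\mathcal H_k$ if and only if
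\begin{equation}\label{jump}
\alpha_\sigma-\alpha_\tau=c\,(1_i-1_l)\quad\text{with }c=c(\sigma,\tau)\ge0
\end{equation}
for all neighbours. Indeed, the direction of the jump expresses continuity, and its sign says that the distributional Hessian is nonnegative. For the same reason the \emph{entropy flux}
$$
Q_H(f;v):=\sum_{i=1}^k\alpha_\sigma^i\,f(v^i),\qquad v\in K_\sigma,
$$
does not depend on the choice of the cone containing $v$, and it is continuous in $v$.

Let $\mathcal T$ be the set of tuples $\varphi=(\varphi_j(t,y))$ of smooth nonnegative functions with compact support in $[0,\infty)^2$ that do not depend on $j$ and $y$ for small $y$. They extend to the node by their common value.

In a model problem we also use approximate solutions. For a smooth time-independent function $U\colon\overline\Omega_\ve\to[0,1]$ that is constant far out in each cylinder, put $W:=F_\ve(x,U)-\ve\nabla U$. We call $U$ a \emph{solution with defect}
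$$
\mu:=|\dv W|\,dx+|W\cdot\boldsymbol\nu|\,dS.
$$
A weak solution has defect $0$.

\begin{lemma}\label{L_entropy}
Let $u=(u^1,\dots,u^k)$ be solutions of the same problem \eqref{probl} with arbitrary initial data and with defects $\mu^1,\dots,\mu^k$. For all $H\in\mathcal H_k$ and $\varphi\in\mathcal T$,
\begin{multline}\label{multi}
\int_0^\infty\!\!\int_{\Omega_\ve}H(u)\,(\partial_t\varphi+\ve\,\partial_y^2\varphi)\,dx\,dt
+\sum_{j=1}^M\frac1{s_j}\int_0^\infty\!\!\int_{\Omega_\ve^{(j)}}Q_H(f_j;u)\,\partial_y\varphi\,dx\,dt\\
+\int_{\Omega_\ve}H(u)\,\varphi\big|_{t=0}\,dx\ \ge\ -\max_{\sigma,i}|\alpha^i_\sigma|\ \sum_{i=1}^k\int_0^\infty\!\!\int\varphi\,d\mu^i\,dt.
\end{multline}
\end{lemma}

\begin{proof}
Let $H_\delta$ be a standard mollification of $H$ at scale $\delta$. By \eqref{jump}, the Hessian of $H$ is a sum of the matrices $(1_i-1_l)\otimes(1_i-1_l)$ multiplied by nonnegative measures with bounded densities on the hyperplanes $v^i=v^l$. Therefore
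$$
D^2H_\delta(v)=\sum_{i<l}c_{il}(v)\,(1_i-1_l)\otimes(1_i-1_l),
$$
where $0\le c_{il}\le C/\delta$, and $c_{il}(v)=0$ if $|v^i-v^l|>2\delta$.

Test the equation for $u^i$ with $\varphi\,\partial_iH_\delta(u)$ and sum over $i$. The time derivatives combine to $\partial_tH_\delta(u)$ by the chain rule, and the defects are bounded as in \eqref{multi}. The field $\nabla\varphi=\partial_y\varphi\,\mathbf e^{(j)}$ is supported in the cylinders, where $A_\ve=\ve I$. We obtain \eqref{multi} with $H_\delta$ in place of $H$, with $\sum_i\partial_iH_\delta(u)f_j(u^i)$ in place of $Q_H$, and with the following additional term on the left:
$$
\iint\varphi\sum_{i<l}c_{il}(u)\Big(F_\ve(x,t,u^i)-F_\ve(x,t,u^l)-A_\ve\nabla(u^i-u^l)\Big)\cdot\nabla(u^i-u^l)\,dx\,dt.
$$
By Young's inequality its integrand is at most $C_\ve\,\varphi\sum c_{il}(u)|u^i-u^l|^2\le C_\ve\,\delta\varphi$.

Now let $\delta\to0$ with $\ve$ fixed. For a given $v$ and small $\delta$, the vector $\nabla H_\delta(v)$ is a convex combination of those $\alpha_\sigma$ for which $v\in K_\sigma$. Thus the approximate entropy flux equals $Q_H(f_j;v)$ for small $\delta$, and dominated convergence completes the proof.
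\end{proof}

Take $H=(v^1-v^2)^+$ and $\varphi=\rho(t)\theta(y)$, which is allowed after a truncation of $\theta$. Gronwall's lemma gives
\begin{equation}\label{contr}
\int_{\Omega_\ve}(u^1-u^2)^+(t)\,\theta\,dx\le e^{Ct}\Big(\int_{\Omega_\ve}(u^1-u^2)^+(0)\,\theta\,dx+t\,(\mu^1+\mu^2)(\overline\Omega_\ve)\Big).
\end{equation}
Here $C$ depends only on $\theta$, $f_j$ and $s_j$. It depends neither on $\ve$ nor on the node.

For states $p^1,\dots,p^k\in[0,1]^M$, the counterpart of \eqref{multi} at the vertex is
\begin{equation}\label{V}
\sum_{j=1}^MQ_H\big(f_j;\,p_j^1,\dots,p_j^k\big)\le0.
\end{equation}
For $H=\pm v^1$ and $H=|v^1-v^2|$ this is \eqref{germ}.

\subsection{Currents between the rankings}
Join every two neighbouring rankings by one arc $e=(\sigma,\tau)$, oriented arbitrarily. Let $i_e$ and $l_e$ be the exchanged indices, with $\sigma(i_e)=\sigma(l_e)+1$. Given $p^1,\dots,p^k$, choose for each $j$ a ranking $\sigma_j$ with $(p_j^1,\dots,p^k_j)\in K_{\sigma_j}$, and put $b_j:=(f_j(p_j^i))_{i=1}^k$.

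\begin{lemma}\label{L_Farkas}
If \eqref{V} holds for all $H\in\mathcal H_k$, then there are vectors $J_e\in\R^k$ such that $J_e^{i_e}\ge J_e^{l_e}$ for every arc $e$, and
\begin{equation}\label{Kirch}
\sum_{e\text{ leaves }\sigma}J_e-\sum_{e\text{ enters }\sigma}J_e+\sum_{j\colon\sigma_j=\sigma}b_j=0\qquad\text{for every }\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. By the Farkas lemma there are vectors $\alpha_\sigma\in\R^k$ such that $\sum_j\alpha_{\sigma_j}\cdot b_j>0$ and
$$
\sum_{e=(\sigma,\tau)}(\alpha_\sigma-\alpha_\tau)\cdot J_e\ge0\quad\text{whenever }J_e^{i_e}\ge J_e^{l_e}\text{ for all }e.
$$
The second property is \eqref{jump}. So the $\alpha_\sigma$ define a function $H\in\mathcal H_k$, and the first property contradicts \eqref{V}.
\end{proof}

\subsection{Construction of the flux in the node}
We now turn these currents into $k$ almost stationary solutions of one and the same equation. Each ranking is assigned a chamber in the node, where the $k$ solutions are ordered according to that ranking. Each arc is assigned a gate, where two solutions cross. At a crossing their convective fluxes coincide, so their total fluxes can differ only by diffusion. The inequality $J_e^{i_e}\ge J_e^{l_e}$ gives this difference the sign that diffusion can supply.

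\begin{lemma}\label{L_node}
Let $p^1,\dots,p^k$ satisfy \eqref{V} for all $H\in\mathcal H_k$. For every model domain $\Xi$ and every $\eta>0$ there are a smooth field $F(\xi,u)$ satisfying {\bf A3} and smooth functions $U^1,\dots,U^k\colon\overline\Xi\to(0,1)$ with the following properties. In $\Xi^{(j)}$ the function $U^i$ equals a constant $\tilde p_j^i$ with $|\tilde p_j^i-p_j^i|\le\eta$, and
\begin{equation}\label{defect}
\int_\Xi|\dv W^i|\,d\xi+\int_{\partial\Xi}|W^i\cdot\boldsymbol\nu|\,dS\le\eta,\qquad W^i:=F(\xi,U^i)-\nabla U^i.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1. Gates and chambers.} Choose $r\in(0,1)$ small, and place pairwise disjoint cylinders $P_e=\{|\zeta_1|\le2r,\ |\zeta'|\le r\}$ in $\Xi\setminus\bigcup_jZ_j$, one for each arc. Here $(\zeta_1,\zeta')$ are local Cartesian coordinates, and $\mathbf n$ denotes the direction of $\zeta_1$. The \emph{core} of $P_e$ is the part $|\zeta_1|\le r/2$. For $e=(\sigma,\tau)$, assign the end $\zeta_1\le-r$ of $P_e$ to $\sigma$ and the end $\zeta_1\ge r$ to $\tau$. Assign $Z_j$ to $\sigma_j$.

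Connect the pieces assigned to the same ranking by polygonal paths in $\Xi$. In three dimensions the paths can be chosen pairwise disjoint and meeting the gates and the $Z_j$ only at their endpoints. We obtain pairwise disjoint closed connected sets, one for each $\sigma$. Let $D_\sigma$ be thin neighbourhoods of these sets in $\overline\Xi$ such that $D_\sigma\cap\Xi$ is connected. We take them so thin that their closures are pairwise disjoint, avoid the cores, and meet a gate only on a side assigned to $\sigma$.

Let $\Theta$ be smooth, odd and nondecreasing, with $\Theta(w)=w$ near $0$ and $\Theta(w)=1$ for $w\ge r/2$. Choose $V\in C^\infty(\overline\Xi;\R^k)$ such that $V^i=\sigma(i)$ in $D_\sigma$. In a neighbourhood of $P_e$, with $e=(\sigma,\tau)$, $i=i_e$ and $l=l_e$, we require
\begin{equation}\label{gateV}
V^i=\sigma(l)+\tfrac12+\tfrac12\Theta(-\zeta_1),\qquad V^l=\sigma(l)+\tfrac12-\tfrac12\Theta(-\zeta_1),
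\end{equation}
and $V^m=\sigma(m)$ for the other indices $m$. These prescriptions agree where they overlap.

\smallskip
{\bf 2. Currents.} Let $\chi_0,\dots,\chi_3$ be smooth functions of $z$ that increase from $0$ to $1$ on four successive disjoint closed subintervals of $(-\ell,0)$. Take $\beta_j\in C_c^\infty(\Upsilon_j)$ with integral $1$, and solve $\Delta\psi_j=s_j^{-1}-\beta_j$ in $\Upsilon_j$ with zero Neumann data. The field
$$
T_j:=\big(\beta_j+\chi_1(s_j^{-1}-\beta_j)\big)\,\mathbf e^{(j)}-\chi_1'\nabla\psi_j
$$
is divergence-free in $Z_j$ and tangent to the lateral surface, and $\dv(\chi_0T_j)=\chi_0'\beta_j$.

Next, let $\beta=\gamma^3$, where $0\le\gamma\in C^\infty_c(\{|\zeta'|<r\})$ and $\int\beta=1$. Let $\chi\in C_c^\infty(-2r,2r)$ equal $1$ on $[-r,r]$. With $J_e$ from Lemma~\ref{L_Farkas}, consider the field
$$
\sum_jf_j(p_j^i)\,\chi_0T_j+\sum_eJ_e^i\,\chi(\zeta_1)\beta(\zeta')\,\mathbf n,
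$$
where each term is extended by zero. Its divergence has compact support in the union of the sets $D_\sigma\cap\Xi$, and it has integral zero over each of them by \eqref{Kirch}. On a connected open set, a test function with integral zero is the divergence of a smooth compactly supported field \cite[\S\,5]{BT}. Subtracting such fields, we get a smooth divergence-free field $J^i$ that is tangent to $\partial\Xi$ and supported in $\bigcup D_\sigma\cup\bigcup\operatorname{int}P_e$. It satisfies
$$
J^i=J_e^i\,\beta\,\mathbf n\ \text{ near the core of }P_e,\qquad J^i=s_j^{-1}f_j(p_j^i)\,\mathbf e^{(j)}\ \text{ where }\chi_1\equiv1\text{ in }Z_j.
$$
By {\bf A2}, the same construction with the single chamber $\Xi$ and no gates gives divergence-free tangent fields $J^-$ and $J^+$ for the fluxes $f_j(0)$ and $f_j(1)$.

\smallskip
{\bf 3. Profiles.} We define functions $U^i$ and fields $X^i$ that depend on a small $\delta>0$. The field $X^i$ will be the convective flux of $U^i$. In the following, $C$ does not depend on $\delta$. Put
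$$
U^i:=\tfrac12+\delta V^i,\qquad X^i:=J^i,
$$
except for the two modifications below. Where no modification is made, both the divergence and the normal trace of $X^i-\nabla U^i$ are $\mathcal O(\delta)$.

In $Z_j$ we put $\tilde p_j^i:=(1-\delta)p_j^i+\delta\,\sigma_j(i)/(k+1)$ and
$$
U^i:=(1-\chi_2)\big(\tfrac12+\delta\sigma_j(i)\big)+\chi_2\,\tilde p_j^i,\qquad X^i:=J^i+\nabla U^i.
$$
There the $U^i$ are strictly ordered by $\sigma_j$, and $X^i-\nabla U^i=J^i$.

In the gate $P_e$ only the indices $i=i_e$ and $l=l_e$ are modified. Let
$$
\kappa:=J_e^i-J_e^l\ge0,\qquad b(\zeta'):=\kappa\beta(\zeta')+\delta,\qquad w:=-\zeta_1b/\delta.
$$
We replace $\Theta(-\zeta_1)$ by $\Theta(w)$ in \eqref{gateV}, and we put
$$
X^i:=J^i-\tfrac12\kappa\beta\,\Theta'(w)\,\mathbf n,\qquad X^l:=J^l+\tfrac12\kappa\beta\,\Theta'(w)\,\mathbf n.
$$
Since $b\ge\delta$, these changes are confined to the part of the core over the support of $\beta$. Thus all functions remain smooth, and $0<U^i<1$ for small $\delta$. From $\partial_{\zeta_1}U^i=-\frac12b\,\Theta'(w)$ we get
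$$
X^i-\nabla U^i=J^i+\tfrac\delta2\,\Theta'(w)\,\mathbf n-\nabla_{\zeta'}U^i,
$$
and also
$$
\Delta_{\zeta'}U^i=\frac\delta2\Big(w^2\Theta''(w)\frac{|\nabla b|^2}{b^2}+w\,\Theta'(w)\frac{\Delta b}{b}\Big).
$$
The choice $\beta=\gamma^3$ gives $|\nabla b|^2\le Cb^{4/3}$ and $|\Delta b|\le Cb^{1/3}$. Since $|d\zeta_1|=(\delta/b)\,|dw|$, it follows that
$$
\int|\dv(X^i-\nabla U^i)|\,d\zeta_1\le C\delta+C\delta^2b^{-5/3}\le C\delta^{1/3}.
$$
The same estimate holds for the index $l$.

\smallskip
{\bf 4. The flux.} We claim that $U^m(\xi_0)=U^{m'}(\xi_0)$ implies $X^m=X^{m'}$ near $\xi_0$. In a chamber the values are distinct. In a gate only $U^{i_e}$ and $U^{l_e}$ can coincide, and only at $\zeta_1=0$. Near such a point $\Theta'(w)=1$, so both fields equal $\frac12(J^{i_e}+J^{l_e})$. Near any other point all the fields $X^m$ vanish. This proves the claim.

Fix $\xi_0\in\overline{\Xi^{(0)}}$, and let $v_1,v_2,\dots$ be the distinct numbers among the $U^i(\xi_0)$. Let $X_1,X_2,\dots$ be the corresponding fields, which are well defined near $\xi_0$ by the claim. Take smooth functions $\phi_-,\phi_+,\phi_1,\phi_2,\dots$ of $u$ with disjoint supports that equal $1$ near $0,1,v_1,v_2,\dots$, respectively. Near $\xi_0$, the field $\widetilde F:=\phi_-J^-+\phi_+J^++\sum_m\phi_mX_m$ satisfies
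$$
\widetilde F(\xi,0)=J^-(\xi),\qquad\widetilde F(\xi,1)=J^+(\xi),\qquad\widetilde F(\xi,U^i(\xi))=X^i(\xi).
$$
A partition of unity in $\xi$ gives a smooth $\widetilde F$ with these properties on the whole node.

Finally, put $F:=(1-\chi_3)\widetilde F+\chi_3\,s_j^{-1}f_j(u)\,\mathbf e^{(j)}$ in $Z_j$ and $F:=\widetilde F$ elsewhere. Then $F(\cdot,0)=J^-$ and $F(\cdot,1)=J^+$, so {\bf A3} holds. This last step adds $\chi_3s_j^{-1}(f_j(\tilde p_j^i)-f_j(p^i_j))\,\mathbf e^{(j)}$ to $W^i$, and the divergence of this term has $L^1$-norm $\mathcal O(\delta)$. Hence the left-hand side of \eqref{defect} is $\mathcal O(\delta^{1/3})$, and it remains to take $\delta$ small.
\end{proof}

\subsection{Compactness in the cylinders}
The fields just constructed obey no uniform bounds. The next lemma needs none.

\begin{lemma}\label{L_comp}
Consider model problems in $\ve_n\Xi$ with arbitrary fields $F_n$, where $\ve_n\to0$. Let $u_{0,j}\in C_c^\infty(0,\infty)$ for all $j$. Then a subsequence of the solutions converges, in the sense of \eqref{conv}, to a tuple of functions $u_j(t,y)$.
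\end{lemma}

\begin{proof}
We omit the index $n$. The function $u_0$ vanishes near the node, so by {\bf A3} it is a solution with a defect of mass $\mathcal O(\ve^2)$. Apply \eqref{contr} first to $u_\ve$ and $u_0$, and then to $u_\ve(\cdot+\tau)$ and $u_\ve$. This gives
\begin{equation}\label{time}
\ve^{-2}\int_{\Omega_\ve}|u_\ve(t+\tau)-u_\ve(t)|\,\theta\,dx\le C_T\,\tau\qquad(0\le t\le t+\tau\le T).
\end{equation}

Fix $j$ and a set $\mathcal D=(0,T)\times(a,b)$ with $0<a<b$. Let $\langle\cdot\rangle$ denote the mean over the cross-section of $\Omega_\ve^{(j)}$. Testing the equation with $u_\ve\psi^2(y)$, $\psi\in C_c^\infty(0,\infty)$, yields
\begin{equation}\label{energy}
\ve\int_{\mathcal D}\langle|\nabla u_\ve|^2\rangle\,dt\,dy\le C.
\end{equation}
By Poincar\'e's inequality on the cross-section, $\int_{\mathcal D}\langle|u_\ve-\langle u_\ve\rangle|^2\rangle\le C\ve$.

Let $q(u):=\int_0^u(f_j')^2$, which is strictly increasing by {\bf A2}. Testing with $f_j'(u_\ve)\varphi(t,y)$ gives, in the sense of distributions,
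$$
\partial_y\big(\langle q(u_\ve)\rangle-s_j\ve\,\partial_y\langle f_j(u_\ve)\rangle\big)=-s_j\,\partial_t\langle f_j(u_\ve)\rangle-s_j\ve\,\langle f_j''(u_\ve)|\nabla u_\ve|^2\rangle.
$$
By \eqref{time} and \eqref{energy}, the right-hand side is bounded in the space of measures on $\mathcal D$, and $\ve\,\partial_y\langle f_j(u_\ve)\rangle\to0$ in $L^2(\mathcal D)$. Thus translation by $h$ in $y$ changes $\langle q(u_\ve)\rangle$ by at most $C|h|+o(1)$ in $L^1$. Translations in $t$ are controlled by \eqref{time}. By the Kolmogorov--Riesz theorem, $\langle q(u_\ve)\rangle$ is precompact in $L^1(\mathcal D)$. The same then holds for $q(\langle u_\ve\rangle)$, and for $\langle u_\ve\rangle$ because $q^{-1}$ is continuous. A diagonal argument and the bound $0\le u_\ve\le1$ complete the proof.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{Th_main}
Let {\bf A2} hold, and let $\G$ be a gluing condition. The following statements are equivalent.
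\begin{enumerate}
\item[(a)] The inequality \eqref{V} holds for all $k\in\mathbb N$, $H\in\mathcal H_k$ and $p^1,\dots,p^k\in\G$.
\item[(b)] For every model domain $\Xi$ there are smooth fields $F_n(\xi,u)$ such that, for every sequence $\ve_n\to0$, the model problems in $\ve_n\Xi$ with the fields $F_n$ realize $\G$.
\item[(c)] $\G$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c).

{\bf 1.} Assume (c), and let $p^1,\dots,p^k\in\G$. Each $p^i$ is a constant $\G$-solution, so the solutions $u^i_{\ve_n}$ with these initial data converge to $p^i$. Apply Lemma~\ref{L_entropy} with $\varphi=\rho(t)\psi(y)$, where $0\le\rho\in C_c^\infty(0,\infty)$ and $\psi\ge0$ is a cut-off function equal to $1$ near $0$. Divide by $\ve_n^2$ and pass to the limit. The contribution of the node vanishes by {\bf A1}, and the terms with $\partial_t\varphi$ integrate to zero. Since $\int_0^\infty\psi'=-1$, we are left with
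$$
-\int\rho\,dt\ \sum_jQ_H(f_j;p_j^1,\dots,p_j^k)\ge0.
$$
This proves (a).

{\bf 2.} Assume (a), and let $p^1,p^2,\dots$ be dense in $\G$. Let $F_n$ and $U_n^1,\dots,U_n^n$ be given by Lemma~\ref{L_node} with $k=n$ and $\eta=1/n$. Then $U_n^i(x/\ve_n)$ is a solution of the $n$th model problem with a defect of mass at most $\ve_n^2/n$.

Suppose first that $u_{0,j}\in C_c^\infty(0,\infty)$, and let $u$ be a limit given by Lemma~\ref{L_comp}. We pass to the limit in \eqref{multi} for $H=|v^1-v^2|$ and $u^1=u_{\ve_n}$, with two choices of $u^2$.

First let $u^2$ be a constant $c\in[0,1]$, whose defect is supported in the closure of the node, and let $\varphi$ vanish near the node. This gives Kruzhkov's inequalities for each $u_j$, including the initial condition. Then let $u^2=U_n^i(x/\ve_n)$. This gives
\begin{equation}\label{adapted}
\sum_j\int_0^\infty\!\!\int_0^\infty\Big(s_j|u_j-p_j|\,\partial_t\varphi_j+q_j(u_j,p_j)\,\partial_y\varphi_j\Big)\,dy\,dt\ge0
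\end{equation}
for $p=p^i$ and all $\varphi\in\mathcal T$ that vanish near $t=0$.

Take $\varphi=\rho(t)\psi(y/h)$ in \eqref{adapted} and let $h\to0$. For a.e.\ $t$ the trace $\bar p:=u(t,0+)$ satisfies $\sum_jq_j(\bar p_j,p_j^i)\le0$ for all $i$. By continuity, $\sum_jq_j(\bar p_j,p_j)\le0$ for all $p\in\G$. The choices $p=(0,\dots,0)$ and $p=(1,\dots,1)$ give $\sum_jf_j(\bar p_j)=0$. Thus $\G\cup\{\bar p\}$ satisfies \eqref{germ}, and $\bar p\in\G$ by maximality. So $u$ is the $\G$-solution. By uniqueness the whole sequence converges.

{\bf 3.} Approximate a general $u_0$ in $L^1(\theta\,dy)$ by data of the kind used in Step~2. By \eqref{contr0} the corresponding $\G$-solutions converge. Their limit satisfies Kruzhkov's inequalities and \eqref{adapted}, so it is a $\G$-solution by the argument above. The estimate \eqref{contr} is uniform in $n$, and hence \eqref{conv} holds for $u_0$ as well.
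\end{proof}

\begin{remark}
No relation between $n$ and $\ve_n$ is required in {\rm(b)}. Therefore, for given $u_0$, $T$ and accuracy, a single field $F_n$ achieves this accuracy for all sufficiently small $\ve$.
\end{remark}

\section{Dependence on the number of cylinders}\label{Sec:number}

A map $g\colon[0,1]^M\to\R^M$ is called a \emph{vertex flux} if $\sum_jg_j\equiv0$ and $g_j(r)$ is nondecreasing in $r_l$ for every $l\ne j$. It \emph{matches} a state $p$ if $g_j(p)=f_j(p_j)$ for all $j$. The relation between vertex fluxes and complete gluing conditions is given by Lemma~\ref{L_app} in the appendix.

\subsection{The case $M\le3$}

\begin{theorem}\label{Th_pos}
Let {\bf A2} hold. Suppose that $M\le3$, or that the fluxes are monotone and there are at most two inlets. Then a gluing condition is realizable if and only if it is complete.
\end{theorem}

\begin{proof}
A realizable condition is complete by Lemma~\ref{L_app}\,(i). Conversely, let $\G$ be complete. By Lemma~\ref{L_app}\,(ii) there is a vertex flux $g$ that matches all states in $\G$. We verify \eqref{V} for $p^1,\dots,p^k\in\G$ and $H\in\mathcal H_k$. The plan is to bound every summand in \eqref{V} by the integral of $g_j$ against one signed measure $\lambda$ that does not depend on $j$.

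{\bf 1. Notation.} Adding a multiple of $\sum_iv^i$ to $H$ does not change the left-hand side of \eqref{V}. So we may assume that all $\alpha_\sigma^i$ are nonnegative. For $S\subset\{1,\dots,k\}$ put
$$
h(S):=H(1_S),\qquad d_i(S):=h(S\cup\{i\})-h(S).
$$
Then $\alpha_\sigma^i=d_i(\{l\colon\sigma(l)>\sigma(i)\})$. By \eqref{jump}, the function $d_i$ is nonnegative and nonincreasing in $S$; that is, $h$ is nondecreasing and submodular.

If $M=2$, we add a fictitious third edge with $g_3=0$ and $p_3^i=0$. Let $a_i,b_i,c_i$ be the ranks of $i$ under $\sigma_1,\sigma_2,\sigma_3$, and write $\alpha_j:=\alpha_{\sigma_j}$. For $1\le a,b,c\le k+1$ put
$$
A_a:=\{i\colon a_i\ge a\},\qquad B_b:=\{i\colon b_i\ge b\},\qquad C_c:=\{i\colon c_i\ge c\}.
$$
We identify a point $(a,b,c)$ of the grid $\{1,\dots,k\}^3$ with the state whose coordinates are the $a$th smallest of the $p_1^i$, the $b$th smallest of the $p_2^i$ and the $c$th smallest of the $p_3^i$. Then $p^i$ corresponds to $\pi_i:=(a_i,b_i,c_i)$. An \emph{upper set} is a set that contains, together with a point, all componentwise larger points.

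\smallskip
{\bf 2. The measure for $M=3$.} Taking mixed differences, we find a signed measure $\lambda$ on the grid such that
\begin{equation}\label{lambda}
\lambda\big(\{a'\ge a,\ b'\ge b,\ c'<c\}\big)=h\big(C_c\cup(A_a\cap B_b)\big)-h(C_c).
\end{equation}
This is possible because the right-hand side vanishes for $a=k+1$, for $b=k+1$ and for $c=1$. Let $L$ be the layer of grid points whose $j$th coordinate equals that of $\pi_i$. We claim that for every upper set $U$ of $L$
\begin{equation}\label{dom}
\lambda(L)=\alpha_j^i,\qquad\lambda(U)\ge0,\qquad\lambda(U)\ge\alpha_j^i\ \text{ if }\pi_i\in U.
\end{equation}
On $L$ the function $g_j$ is nondecreasing, so it is a constant plus a nonnegative combination of indicators of upper sets. Hence \eqref{dom} gives $\alpha_j^i\,g_j(p^i)\le\int_Lg_j\,d\lambda$. Summing over $i$ and $j$, we obtain
$$
\sum_jQ_H(f_j;p^1_j,\dots,p_j^k)\le\int\sum_jg_j\,d\lambda=0.
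$$
It remains to prove \eqref{dom}.

Let $j=3$ and $C':=C_{c_i+1}$. By \eqref{lambda},
$$
\Gamma(a,b):=\lambda\big(L\cap\{a'\ge a,\ b'\ge b\}\big)=d_i(C')-d_i\big(C'\cup(A_a\cap B_b)\big).
$$
This function is nonincreasing in $a$ and in $b$, and it vanishes for $a=k+1$. It equals $d_i(C')=\alpha_3^i$ if $a\le a_i$ and $b\le b_i$; in particular $\lambda(L)=\alpha_3^i$. Write $U=\{b\ge b(a)\}$ with $b(\cdot)$ nonincreasing. Then
$$
\lambda(U)=\sum_{a=1}^k\big[\Gamma(a,b(a))-\Gamma(a+1,b(a))\big],
$$
and all terms are nonnegative. The terms with $a\ge a_i$ add up to
$$
\Gamma(a_i,b(a_i))+\sum_{a_i<a\le k}\big[\Gamma(a,b(a))-\Gamma(a,b(a-1))\big]\ge\Gamma(a_i,b(a_i)).
$$
If $\pi_i\in U$, then $b(a_i)\le b_i$, and the last number is $\alpha_3^i$.

Let $j=1$ and $A':=A_{a_i+1}$. By \eqref{lambda},
$$
\Gamma(b,c):=\lambda\big(L\cap\{b'\ge b,\ c'<c\}\big)=\begin{cases}d_i\big(C_c\cup(A'\cap B_b)\big),&b\le b_i,\\0,&b>b_i.\end{cases}
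$$
For $b\le b_i$ this function is nondecreasing in $b$ and in $c$, and it vanishes if $c\le c_i$. Moreover, $\lambda(L)=\Gamma(1,k+1)=\alpha_1^i$. Write $U=\{c\ge c(b)\}$ with $c(\cdot)$ nonincreasing. Then
\begin{align*}
\lambda(L\setminus U)&=\sum_{b=1}^{b_i}\big[\Gamma(b,c(b))-\Gamma(b+1,c(b))\big]\\
&=\Gamma(1,c(1))+\sum_{b=2}^{b_i}\big[\Gamma(b,c(b))-\Gamma(b,c(b-1))\big].
\end{align*}
The second line is at most $\alpha_1^i$, so $\lambda(U)\ge0$. If $\pi_i\in U$, then $c(b_i)\le c_i$. In this case the last term in the first line vanishes and the others are nonpositive, so $\lambda(U)\ge\alpha_1^i$. The case $j=2$ is symmetric. This proves \eqref{dom}.

\smallskip
{\bf 3. Two inlets.} Let the fluxes be monotone with inlets $1$ and $2$; if there is only one inlet, add a fictitious one with zero flux. For an inlet we have $G_j(p_j,r_j)=f_j(r_j)$. By completeness and \eqref{germ}, every pair of inlet values therefore belongs to exactly one state in $\G$. So the flux $g$ from Lemma~\ref{L_app}\,(ii) depends only on the inlet values, and $g_j(r)=f_j(r_j)$ for the inlets.

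We use the grid $\{1,\dots,k\}^2$ and the measure defined by
$$
\lambda(\{a'\ge a,\ b'\ge b\})=h(A_a\cap B_b).
$$
Its marginals are given by $\alpha_1$ and $\alpha_2$. Hence the $j$th summand in \eqref{V} equals $\int g_j\,d\lambda$ for $j=1,2$.

Let $U=\{b\ge b(a)\}$ be an upper set, and let $S:=\{i\colon(a_i,b_i)\in U\}$. Since $A_{a+1}\cap B_{b(a)}\subset S$, we have
\begin{equation}\label{dom2}
\lambda(U)=\sum_{i\in S}d_i\big(A_{a_i+1}\cap B_{b(a_i)}\big)\ge\sum_{i\in S}d_i\big(A_{a_i+1}\cap S\big)=h(S),
\end{equation}
with equality for the whole grid. For an outlet $j$ the function $f_j$ is increasing, so the $j$th summand in \eqref{V} is $H(v)$ with $v^i=g_j(p^i)$. For $t_0$ below all values of $g_j$ on the grid,
$$
H(v)=t_0\,h(\{1,\dots,k\})+\int_{t_0}^\infty h(\{i\colon v^i>t\})\,dt\le\int g_j\,d\lambda,
$$
by \eqref{dom2} applied to the upper sets $\{g_j>t\}$. Summation over $j$ gives \eqref{V}. In both cases Theorem~\ref{Th_main} completes the proof.
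\end{proof}

\subsection{The case $M\ge4$}
We take $k=6$ and index the states by the two-element subsets $e\in\{12,13,14,23,24,34\}$ of $\{1,2,3,4\}$. A set of three such pairs is \emph{admissible} if the pairs have no common element. Put
$$
H_*(v):=\max\Big\{\sum_{e\in B}v^e\colon\ B\text{ is an admissible triple}\Big\}.
$$
The maximum is attained by the three largest components if they form an admissible triple. Otherwise it is attained by the first, second and fourth largest, because two pairs lie in at most one inadmissible triple. Hence $H_*\in\mathcal H_6$, and $Q_{H_*}(f;v)$ is the sum of $f(v^e)$ over the triple selected in this way.

\begin{theorem}\label{Th_neg}
In each of the following cases there is a complete gluing condition that is not realizable:
\begin{enumerate}
\item[(i)] $M\ge4$ and $f_j(u)=u(1-u)(1-2u)$ for all $j$;
\item[(ii)] {\bf A2} holds, and there is $\bar p\in(0,1)^M$ with $\sum_jf_j(\bar p_j)=0$ such that at least four of the numbers $f_j'(\bar p_j)$ are negative and at least two are positive.
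\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L_app}\,(iii) and Theorem~\ref{Th_main}, it suffices to find a continuous vertex flux that matches six states $p^e\in(0,1)^M$ which violate \eqref{V} for $H_*$.

{\bf 1.} In case (i), write $f:=f_j$. For small $\kappa>0$ there are $0<v_0<v_1<v_2<v_3<1$ at which $f$ takes the values $\kappa,\ 3\kappa,\ -3\kappa,\ -\kappa$. The first four coordinates of the states are given in the table, and we put $p_j^e=\frac12$ for $j>4$.
$$
\begin{array}{c|c|c|c}
e&(p^e_1,\dots,p^e_4)&\kappa^{-1}\big(f(p^e_1),\dots,f(p_4^e)\big)&E\\ \hline
12&(v_3,v_3,v_0,v_0)&(-1,-1,1,1)&1\\
13&(v_3,v_1,v_2,v_0)&(-1,3,-3,1)&0\\
14&(v_2,v_0,v_1,v_3)&(-3,1,3,-1)&1\\
23&(v_0,v_2,v_3,v_1)&(1,-3,-1,3)&1\\
24&(v_1,v_3,v_0,v_2)&(3,-1,1,-3)&0\\
34&(v_0,v_0,v_3,v_3)&(1,1,-1,-1)&0
\end{array}
$$
Let $\omega$ be continuous and nondecreasing, equal to $0$ on $[0,v_1]$ and to $1$ on $[v_2,1]$. Put $\omega_j:=\omega(r_j)$ and
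$$
E:=\min\{1,\ \omega_1(1-\omega_3)+\omega_2(1-\omega_4)\}.
$$
Define $g_j:=0$ for $j>4$, and
\begin{align*}
g_1&:=\kappa\big(1-2E-2(\omega_1-\omega_2)\big),&g_3&:=\kappa\big(-1+2E-2(\omega_3-\omega_4)\big),\\
g_2&:=\kappa\big(1-2E+2(\omega_1-\omega_2)\big),&g_4&:=\kappa\big(-1+2E+2(\omega_3-\omega_4)\big).
\end{align*}
The function $E$ is nondecreasing in $\omega_1,\omega_2$, nonincreasing in $\omega_3,\omega_4$, and $1$-Lipschitz in each of them. So $g$ is a vertex flux. At $p^e$ we have $(\omega_1,\dots,\omega_4)=1_e$, and the table shows that $g$ matches $p^e$.

In each edge $j\le4$ the six states take the values $v_3,v_3,v_2,v_1,v_0,v_0$. The three largest belong to the pairs that contain $j$, and these form an inadmissible triple. Hence the $j$th summand in \eqref{V} is $2f(v_3)+f(v_1)=\kappa$. The summands with $j>4$ vanish, so the total is $4\kappa>0$.

{\bf 2.} In case (ii), let $f_j'(\bar p_j)<0$ for $j\le4$ and $f_j'(\bar p_j)>0$ for $j=5,6$. Let $R_5$ and $R_6$ be the right-hand sides of \eqref{example}. They are nondecreasing, and their sum is the sum of the four arguments. Their values at $1_e$ are
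$$
(R_5,R_6)=(2,0)\ \text{ for }e\in\{12,13,24\},\qquad(R_5,R_6)=(1,1)\ \text{ for }e\in\{14,23,34\},
$$
and both of these triples are admissible.

For small $\kappa>0$, define $p^e$ close to $\bar p$ by
$$
f_j(p_j^e)=f_j(\bar p_j)-\kappa\,1_e(j)\quad(j\le4),\qquad f_j(p_j^e)=f_j(\bar p_j)+\kappa R_j(1_e)\quad(j=5,6),
$$
and by $p_j^e=\bar p_j$ for $j>6$. For $j\le4$ the coordinate $p_j^e$ takes two values, and the larger one occurs when $j\in e$. Choose continuous nondecreasing functions $\omega_j(r_j)$ with $\omega_j(p^e_j)=1_e(j)$. Put $g_j:=f_j(\bar p_j)-\kappa\omega_j$ for $j\le4$, $g_j:=f_j(\bar p_j)+\kappa R_j(\omega_1,\dots,\omega_4)$ for $j=5,6$, and $g_j:=f_j(\bar p_j)$ for $j>6$. This is a vertex flux that matches every $p^e$.

The $j$th summand in \eqref{V} equals $3f_j(\bar p_j)$ plus a correction. The correction is $-2\kappa$ for $j\le4$, it is $6\kappa$ for $j=5$ and $3\kappa$ for $j=6$, and it vanishes for $j>6$. The total is $\kappa>0$.
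\end{proof}

\begin{remark}
Case {\rm(ii)} includes all monotone fluxes with at least four inlets and two outlets: take $f_j(\bar p_j)=\frac12(f_j(0)+f_j(1))$. It also includes all traffic junctions with $M\ge6$. By this we mean that $f_j(0)=f_j(1)=0$, that $f_j$ is strictly concave on outgoing roads and strictly convex on incoming ones, and that roads of both kinds occur. Indeed, choose small nonzero fluxes with sum zero. Each of them is attained once with $f_j'>0$ and once with $f_j'<0$.
\end{remark}

\begin{remark}
Let $f_j=-u$ for $j\le4$ and $f_5=f_6=2u$. The states satisfying \eqref{example} obey \eqref{germ}, since a change of one inlet value moves $2u_5$ and $2u_6$ in the same direction and by the same total amount. This set is maximal and complete because the inlet values are arbitrary. For the six states with inlet values $1_e$, the left-hand side of \eqref{V} with $H=H_*$ is $-4\cdot2+6+3=1$. So \eqref{example} is not realizable.
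\end{remark}

\section{Conclusions}

Conservation of mass and $L^1$-contraction are only the first members of the family \eqref{V}. The whole family is exactly the restriction that a local convection-diffusion process in the node places on a gluing condition.

\smallskip
$\bullet$ For a vertex with at most three edges there is no preferred choice. Every complete gluing condition is a vanishing viscosity limit in a node of any prescribed shape, so a selection must use information about the actual flow in the node. Theorem~\ref{Th_pos} also gives the existence of $\G$-solutions for these conditions under assumption {\bf A2} alone.

\smallskip
$\bullet$ From four edges on, a postulated gluing condition should be tested against \eqref{V}. By the equivalence of (b) and (c) in Theorem~\ref{Th_main}, time-dependent control, anisotropic diffusion and a complicated geometry do not enlarge the class of realizable conditions.

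\smallskip
$\bullet$ Linear mixing rules for linear transport pass the test. Suppose that each outflow is a nonnegative linear combination of the inflows, and that mass and the constant state are preserved. Then \eqref{V} follows from the subadditivity and positive homogeneity of $H$. When the outlets have equal discharges, this includes the equal distribution proposed in \cite{MR2}.

\smallskip
$\bullet$ Some questions remain open. The fields $F_n$ are nonlinear in $u$ and change with the required accuracy; we do not characterize the conditions produced exactly by one fixed field. The bound $M\le3$ is sharp among all fluxes satisfying {\bf A2}. For two special classes, however, we do not know whether \eqref{V} follows from completeness: monotone fluxes with exactly three inlets and at least two outlets, and traffic junctions with four or five roads. The criterion of Theorem~\ref{Th_main} holds in these cases as well.

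\appendix
\section{Complete gluing conditions and vertex fluxes}

Statements of the following kind are known from the theory of germs \cite{AKR,ACD,FIM,Mon}. We include proofs under our assumptions.

\begin{lemma}\label{L_app}
Let {\bf A2} hold.
\begin{enumerate}
\item[(i)] If $\G$-solutions exist for all constant initial data, then $\G$ is complete.
\item[(ii)] If $\G$ is complete, then there is a vertex flux that matches all states in $\G$.
\item[(iii)] If a continuous vertex flux matches all states of a finite set $\Pi\subset(0,1)^M$, then $\Pi$ is contained in a complete gluing condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By uniqueness, the solution with constant datum $r$ is self-similar, so its trace is a constant $p\in\G$. Extended by $p_j$ to $y<0$, its $j$th component is the entropy solution of the Riemann problem with data $(p_j,r_j)$. The flux of that solution at $y=0$ is $G_j(p_j,r_j)$. Hence $f_j(p_j)=G_j(p_j,r_j)$.

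\smallskip
(ii) For each $r$ choose $p\in\G$ as in the definition of completeness, with $p=r$ if $r\in\G$, and put $g_j(r):=f_j(p_j)$. Then $\sum_jg_j=0$.

Let $r'$ arise from $r$ by increasing the $l$th coordinate, let $p'$ be the state chosen for $r'$, and put $D_j:=g_j(r')-g_j(r)$. For $j\ne l$ we have $D_j=G_j(p_j',r_j)-G_j(p_j,r_j)$, so $q_j(p_j,p_j')=|D_j|$. By \eqref{germ},
$$
\sum_{j\ne l}|D_j|\le-q_l(p_l,p_l')\le|D_l|=\Big|\sum_{j\ne l}D_j\Big|.
$$
Thus equality holds throughout, and the numbers $D_j$, $j\ne l$, have a common sign. If $D_l>0$, then $q_l(p_l,p_l')=-D_l$ forces $p_l'<p_l$. But then $D_l=G_l(p_l',r_l')-G_l(p_l,r_l)\le0$, a contradiction. Hence $D_l\le0$, and $D_j\ge0$ for all $j\ne l$.

\smallskip
(iii) Let $g$ be the given flux. We first make it match $(0,\dots,0)$ and $(1,\dots,1)$. Choose continuous functions $\phi_0$ (nonincreasing) and $\phi_1$ (nondecreasing) with $\phi_0(0)=\phi_1(1)=1$ and $\phi_0(1)=\phi_1(0)=0$, both vanishing at all coordinates of the states in $\Pi$. The maps $\phi_0(r_j)(1_j-1_l)$ and $\phi_1(r_l)(1_j-1_l)$ are vertex fluxes. Every vector with sum zero is a nonnegative combination of the vectors $1_j-1_l$. So adding a nonnegative combination of these maps to $g$ corrects its values at the two constant states without changing it on $\Pi$.

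Let $\G_0$ be the set of states $p$ for which there is $c\in[0,1]^M$ with
$$
g_j(c)=G_j(c_j,p_j)=f_j(p_j)\quad\text{for all }j.
$$
It contains $\Pi$ and the two constant states, and $\sum_jf_j(p_j)=0$ on $\G_0$. Let $p,p'\in\G_0$ correspond to $c,c'$. We claim that
\begin{equation}\label{app1}
q_j(p_j,p_j')\le\sgn(c_j-c_j')\,\big(g_j(c)-g_j(c')\big).
\end{equation}
If $c_j=c_j'$, this holds because $G_j$ is nonincreasing in its second argument. If $c_j>c_j'$ and $p_j\ge p_j'$, it is an equality. If $c_j>c_j'$ and $p_j<p_j'$, then $f_j(p_j)=G_j(c_j,p_j)\ge G_j(c_j',p_j')=f_j(p_j')$, and \eqref{app1} follows. The remaining cases are symmetric.

Let $S:=\{j\colon c_j>c_j'\}$, and let $c''$ be the componentwise maximum of $c$ and $c'$. Then
$$
\sum_{j\in S}g_j(c)+\sum_{j\notin S}g_j(c')\le\sum_jg_j(c'')=0=\sum_jg_j(c'),
$$
so $\sum_{j\in S}(g_j(c)-g_j(c'))\le0$. The same holds with $c$ and $c'$ exchanged. Together with \eqref{app1}, this shows that $\G_0$ satisfies \eqref{germ}.

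Finally, let $r\in[0,1]^M$. The function $G_j(c_j,r_j)-g_j(c)$ is nonpositive for $c_j=0$, because $G_j(0,r_j)\le f_j(0)\le g_j(c)$ there. Similarly it is nonnegative for $c_j=1$. By the Poincar\'e--Miranda theorem these $M$ functions have a common zero $c$. Let $p_j$ be a point between $c_j$ and $r_j$ where the extremum defining $G_j(c_j,r_j)$ is attained. Then $g_j(c)=G_j(c_j,p_j)=f_j(p_j)=G_j(p_j,r_j)$, and in particular $p\in\G_0$. Thus any maximal extension of $\G_0$, which exists by Zorn's lemma, is a complete gluing condition.
\end{proof}

\end{document}
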